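\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Regular Quantum LDPC Code Sequences with Arbitrarily Large Girth and Optimal Row Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two check matrices of a Calderbank--Shor--Steane (CSS) code are
orthogonal, and this forces short cycles in their Tanner graphs. For
regular codes of column weight at least three, known constructions stop
at girth eight. We determine which larger girths are possible. For
$J\ge3$ and $\gamma\ge5$, it is shown that a $(J,L)$-regular CSS code
with both Tanner graphs of girth at least $2\gamma$ exists if and only
if there is a $J$-regular graph of girth at least $\gamma$ on $L$
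vertices. So, the girth can be arbitrarily large, and the least row
weight for a given girth is the order of a cage. At this least row
weight, code sequences are constructed with constant rate, minimum
distance polynomial in the blocklength, and a positive block-error
threshold. The codes are finite quotients of a negatively curved square
complex.
\end{abstract}

\section{Introduction}
Quantum low-density parity-check (LDPC) codes protect many logical
qubits using checks that each involve only a few physical qubits
\cite{MMM}. Most of them are Calderbank--Shor--Steane (CSS) codes
\cite{CS,Steane}, given by two sparse binary matrices with
$H_XH_Z^T=0$. The code is $(J,L)$-regular if both matrices have column
weight $J$ and row weight $L$.

Two rules of classical LDPC design are to take $J\ge3$ and to make the
girth of the Tanner graph large \cite{Gallager,Tanner}. Large girth
excludes small trapping sets and keeps the messages of an iterative
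decoder independent for more iterations. Classically, any girth can be
reached for any $(J,L)$ by increasing the blocklength. In a CSS code,
however, each row of $H_Z$ is a word of weight $L$ in the kernel of
$H_X$, and such a word creates short cycles at every blocklength. The
conflict of orthogonality with girth and distance is called the
\emph{orthogonality barrier} in \cite{Kasai}.

Much work has gone into raising the girth under this constraint.
Quasi-cyclic CSS codes without 4-cycles were given in \cite{HI}, and
limits on the girth of quasi-cyclic designs were studied in \cite{APS}.
For $J=2$, girth 12 is reached with circulants \cite{KK,NSM}, and any
girth is reached by hyperbolic surface codes \cite{Zemor,BT}, whose
distance is only logarithmic \cite{Delfosse}. For $J=3$, Kasai
\cite{Kasai} constructed a $(3,12)$-regular code of girth 8 from affine
permutations, and proved that the commutation conditions of that
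construction force an 8-cycle. Okada and Kasai obtained girth 8 for
$(3,6)$, $(3,8)$ and $(3,18)$ \cite{OK36,OK38,OK318}. Product
constructions \cite{TZ,PK,LZ} have excellent distance, but are not
designed for girth. We know of no regular CSS code with $J\ge3$ and
girth above 8 in the literature. The known limits on particular
constructions do not decide whether such codes exist, or what row weight
they would need.

This paper answers both questions. For $J\ge3$ and $\gamma\ge5$, we
prove that a $(J,L)$-regular CSS code of girth at least $2\gamma$ exists
exactly when a $J$-regular graph of girth at least $\gamma$ on $L$
vertices exists (Theorem~\ref{thm:main}). Necessity is a simple
observation. The main work is to show that there is no other
obstruction, and that the resulting codes have growing distance. In
particular, at the least possible $L$, we obtain sequences of blocklength
$n\to\infty$ with rate at least $1-2J/L$ and distance at least
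$n^{\alpha}$ for a constant $\alpha>0$ (Theorem~\ref{thm:cage}). For
instance, there are such $(3,10)$-regular sequences of girth 10,
$(3,14)$-regular sequences of girth 12 and $(3,30)$-regular sequences of
girth 16, and none of these row weights can be lowered. The results are
asymptotic, and we give no numerical bound on the shortest blocklength.

The construction uses tools from geometric group theory. Polygonal
complexes with prescribed links have been studied, for example, in
\cite{BB,Vdovina}. We build a square complex whose links encode the CSS
condition, and obtain its finite quotients from the theorems of Agol
\cite{Agol} and Haglund and Wise \cite{HW}. The plan of proving
polynomial distance from congruence quotients and exponential growth of
a minimal logical operator is that of Guth and Lubotzky \cite{GL} for
hyperbolic 4-manifolds. Our complex is not a manifold, and we prove the
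growth by a combinatorial argument.

Section~\ref{sec:css} fixes notation and gives the necessary condition.
Section~\ref{sec:complex} defines the square complexes and computes the
girth of their Tanner graphs. Finite codes are constructed in
Section~\ref{sec:constr}, and their distance and block-error rate are
bounded in Section~\ref{sec:dist}. Section~\ref{sec:param} lists optimal
parameters, and Section~\ref{sec:concl} closes with open questions.

\section{Regular CSS Codes}
\label{sec:css}
A CSS code of blocklength $n$ is a pair of binary matrices $H_X$, $H_Z$
with $n$ columns and $H_XH_Z^T=0$ over $\F_2$. Columns are called
\emph{qubits}, and the rows of the two matrices are called
\emph{$X$-checks} and \emph{$Z$-checks}. We identify a binary vector
with its support. A \emph{logical operator} is a vector in $\ker H_X$
outside the row space of $H_Z$, or a vector in $\ker H_Z$ outside the
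row space of $H_X$. The distance $d$ is the least weight of a logical
operator.

Throughout, $J\ge3$. A $(J,L)$-regular code has $nJ/L$ checks of each
kind. So, its dimension satisfies
\begin{equation}
k=n-\operatorname{rank}H_X-\operatorname{rank}H_Z\ge(1-2J/L)\,n,
\label{eq:rate}
\end{equation}
and $1-2J/L$ is called the design rate.

\subsection{Tanner graphs and girth}
The $X$-Tanner graph joins each $X$-check to the qubits in its support,
and the $Z$-Tanner graph is defined likewise. As in
\cite{HI,KK,Kasai}, the \emph{girth of the code} is the smaller of the
girths of these two graphs. Cycles using checks of both kinds are not
counted, since an $X$-check and a $Z$-check that overlap always share at
least two qubits.

\subsection{Cages and a necessary condition}
A \emph{$(J,\gamma)$-cage} is a $J$-regular graph of girth at least
$\gamma$ with the fewest vertices, and $\nu(J,\gamma)$ denotes its
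order. Cages exist for all $J\ge3$ and $\gamma\ge3$, they have girth
exactly $\gamma$, and
\begin{equation}
(J-1)^{\lfloor(\gamma-1)/2\rfloor}\le\nu(J,\gamma)\le
4\sum_{t=1}^{\gamma-2}(J-1)^t;
\label{eq:cage}
\end{equation}
see \cite{ES,EJ}. Also, $\nu(J,5)\ge J^2+1>2J$.

The next lemma is a form of Tanner's tree bound \cite{Tanner}. The
device of pairing qubits at each check is known; see, for example, the
discussion in \cite{DV}.
\begin{lemma}
\label{lem:nec}
If a $(J,L)$-regular CSS code has girth at least $2\gamma$, with
$\gamma\ge3$, then there is a $J$-regular graph of girth at least
$\gamma$ on $L$ vertices.
\end{lemma}
\begin{proof}
Let $V$ be the support of a $Z$-check. Each $X$-check meets $V$ in an
even number of qubits. Split these qubits into pairs, and draw an edge
for each pair. This gives a loopless $J$-regular multigraph on $V$, in
which the edges at a vertex come from distinct $X$-checks. A cycle of
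length $\ell\ge2$ in it therefore gives a closed walk of length $2\ell$
without backtracking in the $X$-Tanner graph. Such a walk contains a
cycle, and so $\ell\ge\gamma$.
\end{proof}

\section{Square Complexes and Their Tanner Graphs}
\label{sec:complex}
In Sections~\ref{sec:complex}--\ref{sec:dist}, $\Gamma$ denotes a
$J$-regular graph on $L$ vertices with girth $\gamma\ge5$. To reverse
Lemma~\ref{lem:nec}, we seek a code in which the graph formed at every
check is $\Gamma$. We first study an infinite version of such a code.

\subsection{Complexes with prescribed links}
A square complex is a graph with squares glued along closed walks of
length four. The \emph{link} of a vertex $p$ is the graph with a vertex
for each edge at $p$ and an edge for each corner of a square at $p$.

A \emph{$\Gamma$-complex} is a simply connected square complex $K$ whose
vertices are divided into qubits, $X$-checks and $Z$-checks, such that
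the following hold:
\begin{enumerate}
\item Every edge joins a qubit to a check. The corners of every square
are, in cyclic order, an $X$-check, a qubit, a $Z$-check and a qubit.
\item The link $\Gamma_c$ of every check $c$ is isomorphic to $\Gamma$.
\item The link of every qubit is the complete bipartite graph $K_{J,J}$
between its edges to $X$-checks and its edges to $Z$-checks.
\end{enumerate}
The definition is symmetric in $X$ and $Z$. The two Tanner graphs of $K$
are the subgraphs spanned by the qubits and the checks of one kind.

The links are simple graphs without triangles, so $K$ is a CAT(0) cube
complex \cite[Ch.~II.5]{BH}. Its underlying graph is simple, and we write
$\operatorname{dist}$ for distance in this graph. We identify the
vertices of a link with the neighbors of its center. A \emph{hyperplane}
is a class of edges under the equivalence relation generated by being
opposite sides of a square. We need two standard properties of CAT(0)
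cube complexes \cite{Sageev,Chepoi}.
\begin{itemize}
\item[(H1)] Deleting a hyperplane leaves two components, and each edge
of the hyperplane joins one to the other. The distance between two
vertices is the number of hyperplanes separating them. Distinct edges at
a vertex lie in distinct hyperplanes.
\item[(H2)] If two neighbors of $p$ are both closer than $p$ to a vertex
$o$, then they are adjacent in the link of $p$.
\end{itemize}

Given a base vertex $o$, the \emph{height} of $p$ is
$\operatorname{dist}(o,p)$, and the \emph{parents} of $p$ are its
neighbors of smaller height.
\begin{lemma}
\label{lem:local}
In a $\Gamma$-complex, the following hold for every base vertex $o$.
\begin{enumerate}
\item[(a)] The heights around a square are $t,t+1,t+2,t+1$ for some $t$.
\item[(b)] The parents of $p\ne o$ form a vertex or an edge of the link
of $p$. In particular, a qubit has at most one $X$-parent and at most
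one $Z$-parent.
\item[(c)] If an $X$-check $x$ and a $Z$-check $z$ have a common
neighbor, then they have exactly two, and these form an edge of
$\Gamma_z$. This is a bijection between such $X$-checks and the edges of
$\Gamma_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sides of a square lie in two hyperplanes, and its corners realize
all four choices of a side of each. So, (a) follows from (H1). By (H2),
the parents form a clique in the link, and links have no triangles. This
gives (b).

For (c), let $q$ be a common neighbor. The link of $q$ is complete
bipartite, so there is a square $(x,q,z,q')$, and $qq'$ is an edge of
$\Gamma_z$. With $z$ as the base vertex, the common neighbors are the
parents of $x$, and there are at most two by (b). Conversely, each edge
of the simple graph $\Gamma_z$ belongs to one square, which has one
$X$-check.
\end{proof}
From now on, we identify the edges of $\Gamma_z$ with $X$-checks as in
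(c). The $J$ edges of $\Gamma_z$ at a qubit $q$ are then all the
$X$-checks adjacent to $q$.

\subsection{Girth}
By Lemma~\ref{lem:local}(c), the $X$-Tanner graph contains the graph
$\Gamma'_z$ obtained by subdividing each edge of $\Gamma_z$ once. This
graph has girth $2\gamma$. We show that there are no shorter cycles by
projecting an arbitrary cycle onto some $\Gamma'_z$.
\begin{theorem}
\label{thm:girth}
Both Tanner graphs of a $\Gamma$-complex have girth exactly $2\gamma$.
\end{theorem}
\begin{proof}
By symmetry, it is enough to consider the $X$-Tanner graph. For a
$Z$-check $z$ and a vertex $p\ne z$, let $\pi_z(p)$ be the set of
parents of $z$ when $p$ is the base vertex. By
Lemma~\ref{lem:local}(b), this is a vertex or an edge of $\Gamma_z$,
that is, a vertex of $\Gamma'_z$. The map $\pi_z$ fixes every vertex of
$\Gamma'_z$.

By (H1), $q\in\pi_z(p)$ if and only if the hyperplane of the edge $zq$
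separates $p$ from $z$. Moving $p$ along an edge crosses one hyperplane,
and so changes the set $\pi_z(p)$ by at most one element. Hence, $\pi_z$
sends each edge not incident to $z$ to an edge or a single vertex of
$\Gamma'_z$. Extend $\pi_z$ to an $\F_2$-linear map on finite sets of
such edges, with collapsed edges sent to zero. This map does not
increase the number of edges. The boundary of a square that does not
contain $z$ goes to a closed walk of length at most four in $\Gamma'_z$.
Since $\Gamma'_z$ has girth at least 10, this image is zero.

Now let $C$ be a cycle in the $X$-Tanner graph. Since $K$ is simply
connected, $C$ is the sum of the boundaries of finitely many squares.
Let $C_z$ be the part of this sum from squares whose $Z$-check is $z$,
so that $C=\sum_zC_z$. An edge at $z$ can occur only in $C_z$, and it
does not occur in $C$. So, $C_z$ is a subgraph of $\Gamma'_z$ with all
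degrees even. Choose $z$ with $C_z\ne0$. Then $\pi_z(C_z)=C_z$ and
$\pi_z(C_{z'})=0$ for $z'\ne z$. It follows that
\begin{equation*}
|C|\ge|\pi_z(C)|=|C_z|\ge2\gamma.\qedhere
\end{equation*}
\end{proof}

\section{Large-Girth CSS Code Sequences}
\label{sec:constr}
We now construct a $\Gamma$-complex with a large group of symmetries,
and pass to finite quotients.

\subsection{Construction of the complex}
\begin{lemma}
\label{lem:exist}
There are a $\Gamma$-complex $K$ and a group $\Lambda$ acting on $K$,
preserving the three kinds of vertices, with finite vertex stabilizers,
finitely many orbits of cells, and $L$ orbits of qubits.
\end{lemma}
\begin{proof}
We give an elementary construction when $\Gamma$ has a proper edge
coloring with $J$ colors, and then a construction for all $\Gamma$.

\emph{1) Edge-colorable graphs:} Let $\chi$ be a proper edge coloring
with colors in $\Z_J$. Take the vertices of $\Gamma$ as qubits, and join
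each of them to checks $x_i$ and $z_i$ for all $i\in\Z_J$. For every
edge $e=uv$ of $\Gamma$ and every $i$, attach the square
\begin{equation}
(x_{i+\chi(e)},\,u,\,z_i,\,v).
\label{eq:square}
\end{equation}
Each check lies in one square for each edge of $\Gamma$, so its link is
$\Gamma$. At a qubit $v$, the pair $(x_j,z_i)$ lies in exactly one
square, the one given by the edge of color $j-i$ at $v$. So, the link of
$v$ is $K_{J,J}$. Let $K$ be the universal cover of this finite complex,
and let $\Lambda$ be the group of deck transformations.

\emph{2) General graphs:} We use the developability theorem for
complexes of groups \cite[Ch.~III.$\mathcal{C}$, Thms.~3.13 and
4.17]{BH} in the following form. Let a complex of finite groups be given
over a finite connected square complex $Y$ whose closed cells are
embedded. Suppose that, at each vertex, the link in the local development
has no cycle of length less than four. Then some group acts on a simply
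connected square complex with quotient $Y$, such that the cell
stabilizers are the local groups and the vertex links are those of the
local developments.

Let $Y$ have the vertices of $\Gamma$ as qubits, two checks $x$ and $z$
joined to all qubits, and a square $s_e=(x,u,z,v)$ for each edge $e=uv$
of $\Gamma$. Give each qubit the group $\Z_J$, and every other cell the
trivial group. For each qubit $v$, choose any bijection $\chi_v$ from
the edges of $\Gamma$ at $v$ to $\Z_J$. Give the chain of cells
$s_e\supset xv\supset v$ the twisting element $-\chi_v(e)$, and give all
other chains the trivial element. The compatibility conditions of a
complex of groups hold because the groups of squares are trivial and $Y$
has dimension two.

At $x$ and $z$, the local group is trivial and the link is $\Gamma$. In
the local development at $v$, the link has vertices $(i,x)$ and $(i,z)$
for $i\in\Z_J$. For each $e$ at $v$ and each $i$, it has an edge from
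$(i,z)$ to $(i+\chi_v(e),x)$. This graph is $K_{J,J}$. So, the theorem
applies, and it gives $K$ and $\Lambda$.
\end{proof}
In the first case, the squares \eqref{eq:square} partition the $L$
qubits into pairs for each $(x_j,z_i)$. Such pair partitions are used
with circulant lifts in \cite{OKpair}.

\subsection{Finite quotients}
We need the following consequence of Agol's theorem
\cite[Thm.~1.1]{Agol} and the work of Haglund and Wise \cite{HW}:
\emph{a word-hyperbolic group acting properly and cocompactly on a
CAT(0) cube complex embeds in $\mathrm{GL}_m(\Z)$ for some $m$.} (These
results give an embedding of a subgroup of finite index, and the induced
representation embeds the whole group.)

For a subgroup $\Lambda'\le\Lambda$, let $D(\Lambda')$ be the least value
of $\operatorname{dist}(p,\lambda p)$ over all vertices $p$ of $K$ and
all $\lambda\in\Lambda'\setminus\{1\}$.
\begin{lemma}
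\label{lem:cong}
There are constants $m,c_1,c_2>0$ and normal subgroups $\Lambda_N$ of
$\Lambda$, for $N\ge3$, such that
\begin{equation}
[\Lambda:\Lambda_N]\le N^{m^2},\qquad D(\Lambda_N)\ge c_1\log N-c_2.
\label{eq:cong}
\end{equation}
\end{lemma}
\begin{proof}
There is a rhombus in the hyperbolic plane with alternate angles $\pi/2$
and $2\pi/5$, because its angle sum is less than $2\pi$. Give each square
of $K$ this shape, with the right angles at the qubits. A cycle in the
link of a qubit has at least four edges, and a cycle in the link of a
check has at least five. So, every cycle in a link has total angle at
least $2\pi$, and this metric on $K$ is CAT($-1$) \cite[Ch.~II.5]{BH}.
The action of $\Lambda$ is isometric, proper and cocompact. Hence,
$\Lambda$ is word-hyperbolic, and we may regard it as a subgroup of
$\mathrm{GL}_m(\Z)$.

Let $\Lambda_N$ be the kernel of reduction modulo $N$. The bound on the
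index is immediate. Fix a finite symmetric generating set of $\Lambda$,
and let $M\ge2$ bound the operator norms of its elements. If
$\lambda\in\Lambda_N\setminus\{1\}$, then $\lambda-I$ has a nonzero entry
divisible by $N$. So, $\|\lambda\|\ge N-1$, and the word length
$|\lambda|$ is at least $\log(N-1)/\log M$.

Choose one vertex from each of the finitely many orbits. By the
\v{S}varc--Milnor lemma \cite[Prop.~I.8.19]{BH}, there are $b_1,b_2>0$
with $\operatorname{dist}(p,\lambda p)\ge b_1|\lambda|-b_2$ for each
chosen $p$ and all $\lambda\in\Lambda$. Any other vertex has the form
$gp$, and
$\operatorname{dist}(gp,\lambda gp)=\operatorname{dist}(p,g^{-1}\lambda gp)$.
Since $\Lambda_N$ is normal, \eqref{eq:cong} follows.
\end{proof}

Take $N$ so large that $D_N=D(\Lambda_N)>2\gamma$. An element that
preserves a cell moves its vertices by at most two, so $\Lambda_N$ acts
freely. The map $K\to K/\Lambda_N$ is a covering, and it is injective on
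the vertices of every ball of radius less than $D_N/2$. Let
$\mathcal{Q}_N$ be the pair $(H_X,H_Z)$ of check--qubit incidence
matrices of the finite complex $K/\Lambda_N$.
\begin{theorem}
\label{thm:seq}
For all large $N$, $\mathcal{Q}_N$ is a $(J,L)$-regular CSS code, and
both its Tanner graphs have girth exactly $2\gamma$. Its blocklength $n$
tends to infinity with $N$, and $D_N\ge c\log n$ for a constant $c>0$.
\end{theorem}
\begin{proof}
A cycle of length less than $2\gamma$ in a Tanner graph of the quotient,
including a double edge, lifts to a walk without backtracking in a Tanner
graph of $K$. The ends of this walk lie in one $\Lambda_N$-orbit and are
at distance less than $D_N$, so they coincide. This contradicts
Theorem~\ref{thm:girth}. A cycle of length $2\gamma$ in $K$ maps
injectively, so the girth is exactly $2\gamma$.

A covering preserves links, and this gives regularity. Let $x$ be an
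$X$-check and $z$ a $Z$-check of the quotient. Each common neighbor $q$
lies in a unique square $(x,q,z,q')$, and $q'\ne q$ since $D_N>2$. The
map $q\mapsto q'$ pairs up the common neighbors. So, $H_XH_Z^T=0$.

Every vertex of $K$ has more than two neighbors and at most two parents,
so $K$ is infinite. As larger and larger balls embed in the quotient,
$n\to\infty$. Finally, $n\le L[\Lambda:\Lambda_N]\le LN^{m^2}$, and the
bound on $D_N$ follows from \eqref{eq:cong}.
\end{proof}

Lemma~\ref{lem:nec} and Theorem~\ref{thm:seq} together give the
characterization.
\begin{theorem}
\label{thm:main}
Let $J\ge3$ and $\gamma\ge5$. The following are equivalent:
\begin{enumerate}
\item There is a $J$-regular graph of girth at least $\gamma$ on $L$
vertices.
\item There is a $(J,L)$-regular CSS code of girth at least $2\gamma$.
\item There are such codes of arbitrarily large blocklength.
\end{enumerate}
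In particular, the least row weight of a regular CSS code with column
weight $J$ and girth at least $2\gamma$ is $\nu(J,\gamma)$.
\end{theorem}

\begin{example}
The Heawood graph is 3-regular and bipartite, with 14 vertices and girth
6. It has a proper edge coloring with three colors. Both Tanner graphs of
the complex \eqref{eq:square} are the all-ones $3\times14$ protograph,
and $K/\Lambda_N$ covers this complex. So, $H_X$ and $H_Z$ are
$3\times14$ arrays of permutation matrices, and they define a CSS code of
girth 12 and rate at least $4/7$.
\end{example}

\section{Minimum Distance and Block-Error Threshold}
\label{sec:dist}
Girth alone does not rule out logical operators of constant weight. To
bound the distance, we impose a mild condition on $\Gamma$.
\begin{itemize}
\item[(C)] $\Gamma$ remains connected after deleting any set of at most
two vertices, or the three vertices of any path of length two.
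\end{itemize}
We will see that every cage of girth at least five satisfies (C).

\subsection{Clusters}
Assume (C), and fix a qubit $o$ of $K$ as the base vertex. Qubits have
even height and checks have odd height. Let $Q_h$ be the finite set of
qubits of height $h$.

We partition $Q_h$ into \emph{clusters}. For each $Z$-check $z$ of height
$h-1$, the set $U_z$ of its neighbors of height $h$ is a cluster. Each
qubit with no $Z$-parent forms a cluster by itself. The set $U_z$ is
obtained from $\Gamma_z$ by deleting the one or two parents of $z$, so
the induced graph $\Gamma_z[U_z]$ is connected.
\begin{lemma}
\label{lem:cluster}
Clusters have the following properties.
\begin{enumerate}
\item[(a)] The parents of an $X$-check all lie in one cluster, which is
said to \emph{own} the check. The checks owned by $U_z$ are the edges of
$\Gamma_z[U_z]$.
\item[(b)] If $q\in U_z$ has an $X$-parent $x$, then $x$ is an edge $qv$
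of $\Gamma_z$, where $v$ is a parent of both $z$ and $x$.
\item[(c)] If a $Z$-check has two parents, then both have an $X$-parent,
and at most one has a $Z$-parent. In particular, they lie in different
clusters.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:local} throughout. If an $X$-check $x$ has two
parents $q,q'$, there is a square $(x,q,z,q')$ whose lowest corner is
$z$, and so $q,q'\in U_z$. Next, every $X$-check adjacent to a qubit
$q\in U_z$ is an edge $qv$ of $\Gamma_z$. It lies above $q$ if $v\in U_z$.
It lies below $q$ and above $v$ if $v$ is a parent of $z$. This proves
(a) and (b).

For (c), let $v,v'$ be the parents of $z$. There is a square
$(x,v,z,v')$ whose lowest corner is $x$. So, $x$ is an $X$-parent of
both, and $vv'$ is an edge of $\Gamma_x$. If $v$ has a $Z$-parent $z_1$,
the square $(x,v,z_1,t)$ shows that $v$ is adjacent in $\Gamma_x$ to a
parent $t$ of $x$. If $v'$ also has a $Z$-parent, it is likewise adjacent
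to a parent $t'$ of $x$. Now $t$ and $t'$ are equal or adjacent in
$\Gamma_x$. So, $\Gamma_x$ has a cycle of length three or four, which
contradicts $\gamma\ge5$.
\end{proof}

\subsection{Growth of codewords}
A \emph{codeword} of $K$ is a set of qubits, possibly infinite, that
contains an even number of the neighbors of every $X$-check.
\emph{Adding} a $Z$-check means taking the symmetric difference with its
set of neighbors. By Lemma~\ref{lem:local}(c), this takes codewords to
codewords. The next lemma says that the weight of a codeword inside a
ball can be made proportional to its weight on the boundary.
\begin{lemma}
\label{lem:fill}
Assume (C). Let $S$ be a codeword of $K$, and let $R\ge2$ be even. By
adding $Z$-checks of height less than $R$, we can obtain a codeword
$S^*$ with
\begin{equation}
\sum_{h\le R}|S^*\cap Q_h|\le6L\,|S\cap Q_R|.
\label{eq:fill}
\end{equation}
\end{lemma}
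\begin{proof}
Given a codeword, call an $X$-check \emph{marked} if an odd number of its
parents lie in the codeword. Call a cluster \emph{active} if it owns a
marked check. Every qubit has at least $J-1\ge2$ adjacent $X$-checks
above it. So, a one-qubit cluster is active exactly when its qubit lies
in the codeword. If the codeword meets $U_z$ in $F$, the marked checks
owned by $U_z$ are the edges between $F$ and $U_z\setminus F$. So, $U_z$
is inactive exactly when $F$ is empty or all of $U_z$. Call $U_z$
\emph{large} if both $F$ and $U_z\setminus F$ have at least two elements.

We will choose $S^*$ so that the active clusters form a forest, and then
show that this forest branches at regular intervals.

\emph{1) Choice of $S^*$:} For $h=R,R-2,\ldots,2$ in turn, we add some
$Z$-checks of height $h-1$. Adding $z$ replaces $F$ by $U_z\setminus F$
and flips the parents of $z$. It changes no mark at height $h+1$ or
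above, and it does not change whether $U_z$ is large.

First, for each $U_z$ that is not large, add $z$ if needed to get
$|F|\le1$. Next, form a graph on $Q_{h-2}$ with one edge for each large
$U_z$ such that $z$ has two parents, joining these parents. In each
component, choose a root, taking a qubit with a $Z$-parent if there is
one. Work from the leaves of a spanning tree toward the root, adding the
checks of tree edges as needed, to remove every non-root vertex from the
codeword.

Later steps do not change the qubits of height $h$, or the qubits of
height $h-2$ that have no $Z$-parent. Let $S^*$ be the final codeword.
From here on, all terms refer to $S^*$ and to clusters of height at most
$R$. An inactive cluster is disjoint from $S^*$. An active cluster either
is large or meets $S^*$ in a single qubit, in which case we call it a
\emph{point} cluster. Further, we have the following property.
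\begin{itemize}
\item[($*$)] If $U_z$ is large, at most one parent of $z$ lies in an
active cluster.
\end{itemize}
To see this, suppose that $z$ has two parents, and consider their
component in the graph above. If the root has a $Z$-parent, all one-qubit
clusters in the component are inactive, and ($*$) follows from
Lemma~\ref{lem:cluster}(c). Otherwise, the component consists of one-qubit
clusters, and only the root can be active.

\emph{2) The forest:} A cluster $G$ of height $h$ \emph{emits} an
$X$-check $x$ of height $h-1$ if $x$ has an odd number of neighbors in
$S^*\cap G$. Only active clusters emit checks. Since $S^*$ is a codeword,
$x$ is marked if and only if it is emitted by an odd number of clusters.
We say that $G$ \emph{feeds} an active cluster $G'$ if it emits a check
owned by $G'$. Every active cluster of height less than $R$ has a feeder.

A point cluster emits at most one check, the $X$-parent of its qubit. By
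Lemma~\ref{lem:cluster}(b), a large cluster $U_z$ emits exactly the edges
$qv$ of $\Gamma_z$ with $q\in F$ and $v$ a parent of $z$, and such a
check is owned by the cluster of $v$. So, by ($*$), every cluster feeds
at most one active cluster.

\emph{3) Narrow clusters:} Call a large cluster $U_z$ \emph{narrow} if
some qubit $a$ lies on all its marked edges, and \emph{wide} otherwise.
Consider a narrow cluster and any such $a$. The sets $F\setminus\{a\}$
and $(U_z\setminus F)\setminus\{a\}$ are nonempty, and no edge of
$\Gamma_z$ joins them. So, deleting $a$ and the parents of $z$
disconnects $\Gamma_z$. By (C), $z$ has two parents $u,u'$, and $a$ is
adjacent to neither. With Lemma~\ref{lem:cluster}(b), this gives
\begin{itemize}
\item[(N1)] $z$ has two parents, and $a$ has no $X$-parent.
\end{itemize}
Every component of $\Gamma_z-\{u,u',a\}$ contains a neighbor of $u$,
since otherwise deleting $u'$ and $a$ would disconnect $\Gamma_z$. So,
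$u$ has neighbors in both $F$ and $U_z\setminus F$, and the same holds
for $u'$. This gives
\begin{itemize}
\item[(N2)] each parent of $z$ has an adjacent $X$-check above it that is
not emitted by $U_z$.
\end{itemize}

\emph{4) Branching:} Suppose that an active cluster $G'$ has exactly one
feeder $G$. Then the marked checks owned by $G'$ are exactly the checks
owned by $G'$ that $G$ emits. If $G$ is a point cluster, there is just
one such check. If $G=U_z$ is large, they are all adjacent to the unique
parent $v$ of $z$ in $G'$. We draw three conclusions.

First, $G'$ is not wide, since in both cases one of its qubits is
adjacent to all its marked checks.

Second, if $G'$ is a point cluster, then $G$ is wide. Indeed, let
$S^*\cap G'=\{a\}$. The marked checks of $G'$ are all the $X$-checks
adjacent to and above $a$, and there are at least two. So, $G$ is large,
and these checks are adjacent to both $a$ and $v$. There are no 4-cycles
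by Theorem~\ref{thm:girth}, so $a=v$. By (N2), $G$ is not narrow.

Third, $G'$ and $G$ are not both narrow. If $G$ is narrow, then $v$ has
an $X$-parent by (N1) and Lemma~\ref{lem:cluster}(c). If $G'$ is also
narrow, this contradicts (N1) for $G'$ with $a=v$.

Now consider active clusters $G_0,G_1,G_2$, where $G_2$ feeds $G_1$ and
$G_1$ feeds $G_0$. Suppose that each has exactly one feeder. By the first
conclusion, none is wide. By the second, neither $G_0$ nor $G_1$ is a
point cluster. So, both are narrow, contrary to the third. Hence, every
active cluster of height $h\le R-6$ is reached by chains of feeders from
at least two active clusters of height $h+6$.

\emph{5) Counting:} Let $a_h$ be the number of active clusters of height
$h$. Since each cluster feeds at most one, we have
\begin{equation*}
a_{h+2}\ge a_h\ \ (h\le R-2),\qquad a_{h+6}\ge2a_h\ \ (h\le R-6).
\end{equation*}
So, $a_{R-2j}\le2^{-\lfloor j/3\rfloor}a_R$ and
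$\sum_{h\le R}a_h\le6a_R$. A cluster has at most $L$ qubits, so
$|S^*\cap Q_h|\le La_h$. The marks at height $R+1$ are the same for $S$
and $S^*$. Thus, every active cluster of height $R$ meets $S$, and
$a_R\le|S\cap Q_R|$. This proves \eqref{eq:fill}.
\end{proof}

\begin{theorem}
\label{thm:dist}
If $\Gamma$ satisfies (C), then there is $\alpha>0$ such that, for all
large $N$, the distance of $\mathcal{Q}_N$ satisfies
\begin{equation}
d\ge\exp\left(\frac{D_N-4}{24L}\right)\ge n^{\alpha}.
\label{eq:dist}
\end{equation}
\end{theorem}
\begin{proof}
Let $\bar S$ be a logical operator of least weight. By symmetry, we may
assume that $\bar S\in\ker H_X$. Its preimage $S$ is a codeword of $K$.
Choose the base qubit $o$ in $S$, and let $w(R)$ be the number of qubits
of $S$ of height at most $R$. So, $w(0)=1$.

Let $R$ be even with $2\le R<D_N/2$, and apply Lemma~\ref{lem:fill}. The
added checks are supported in the ball of radius $R$ about $o$, and this
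ball embeds in the quotient. Adding their images to $\bar S$ gives a
logical operator of weight at most
\begin{equation*}
|\bar S|-w(R)+6L\big(w(R)-w(R-2)\big).
\end{equation*}
By minimality, $w(R)\le6L(w(R)-w(R-2))$. Rearranging,
\begin{equation*}
w(R)\ge\frac{w(R-2)}{1-1/(6L)}\ge e^{1/(6L)}\,w(R-2).
\end{equation*}
Hence, $d\ge w(R)\ge e^{R/(12L)}$. The largest even $R<D_N/2$ is at least
$D_N/2-2$, which gives the first inequality in \eqref{eq:dist}. The
second follows from Theorem~\ref{thm:seq}.
\end{proof}

\subsection{Codes of optimal row weight}
Cages of degree at least three are 3-connected \cite{JM,DR}. The
remaining part of (C) follows from the doubling argument of Jiang and
Mubayi \cite{JM}, which we include for completeness.
\begin{lemma}
\label{lem:cageC}
For $J\ge3$ and $\gamma\ge5$, every $(J,\gamma)$-cage satisfies (C).
\end{lemma}
\begin{proof}
Suppose that deleting a path $abc$ disconnects the cage. Let $W$ be a
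smallest remaining component, and let $A$ be the set of its vertices with
a neighbor on the path. Each has exactly one such neighbor, because
$\gamma\ge5$. By 3-connectivity, each of $a,b,c$ has a neighbor in $W$,
so $|A|\ge3$. Distinct vertices of $A$ are at distance at least
$\gamma-4$ within $W$.

Join two copies of $W$ by a perfect matching between the copies of $A$.
The result is $J$-regular and has fewer vertices than the cage. A cycle
that uses the matching has length at least $2(\gamma-4)+2$. For
$\gamma\ge6$, this is at least $\gamma$, contradicting minimality.

For $\gamma=5$, a shorter cycle arises only if an edge within $A$ is
matched to an edge within $A$. Such edges join a neighbor of $a$ to a
neighbor of $c$, and they are disjoint since there are no 4-cycles.
Number $A$ so that they are among $\{1,2\},\{3,4\},\ldots$, and match $i$
in the first copy to $i+1$ modulo $|A|$ in the second. As $|A|\ge3$, no
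edge is matched to an edge, and we again have a contradiction.
\end{proof}

Taking $\Gamma$ to be a cage in Theorems~\ref{thm:seq}
and~\ref{thm:dist}, and using \eqref{eq:rate}, we get the following.
\begin{theorem}
\label{thm:cage}
Let $J\ge3$, $\gamma\ge5$ and $L=\nu(J,\gamma)$. There are $\alpha>0$ and
a sequence of $(J,L)$-regular CSS codes of girth $2\gamma$ with
\begin{equation*}
n\to\infty,\qquad k\ge(1-2J/L)\,n,\qquad d\ge n^{\alpha}.
\end{equation*}
No regular CSS code with column weight $J$ and smaller row weight has
girth $2\gamma$ or more.
\end{theorem}

\subsection{Block-error threshold}
Suppose that the qubits suffer independent Pauli errors, each with
probability at most $p$. For each of the two syndromes, let the decoder
return a vector of least weight with that syndrome. Let $P_B(n)$ be the
probability that a logical operator remains after correction. The
counting argument of Kovalev and Pryadko \cite{KP} turns
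Theorem~\ref{thm:dist} into a bound on $P_B(n)$.
\begin{corollary}
If $\Gamma$ satisfies (C) and $p<(2eJL)^{-2}$, then the codes
$\mathcal{Q}_N$ have $P_B(n)=O(n\exp(-\beta n^{\alpha}))$ for some
$\beta>0$.
\end{corollary}
\begin{proof}
Let $E$ be the error pattern detected by $H_X$, and let $\hat E$ be its
estimate. Call two qubits adjacent if they share an $X$-check. This graph
has degree less than $JL$, and each connected component of $E+\hat E$
lies in $\ker H_X$. If decoding fails, some component is a logical
operator, of size $s\ge d$. At least half of it lies in $E$, since
otherwise adding it to $\hat E$ would lower the weight. There are at most
$n(eJL)^s$ connected sets of size $s$, and each has at least half its
qubits in $E$ with probability at most $2^sp^{s/2}$. With
$\theta=2eJL\sqrt p<1$, summing over $s$ and both syndromes gives
$P_B(n)\le2n\theta^d/(1-\theta)$.
\end{proof}

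\section{Optimal Parameters}
\label{sec:param}
Table~\ref{tab:cage} lists the least row weight for several girths, using
the known orders of cages \cite{EJ}. Each entry is attained with
polynomial distance by Theorem~\ref{thm:cage}. For fixed $J$, the least
row weight grows exponentially in the girth by \eqref{eq:cage}, so the
design rate must tend to one.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$J$&\textbf{Girth}&\textbf{Least $L$}&\textbf{Design rate}\\
\hline
3&10&10&$2/5$\\
3&12&14&$4/7$\\
3&14&24&$3/4$\\
3&16&30&$4/5$\\
3&18&58&$26/29$\\
3&20&70&$32/35$\\
3&22&112&$53/56$\\
3&24&126&$20/21$\\
\hline
4&10&19&$11/19$\\
4&12&26&$9/13$\\
4&14&67&$59/67$\\
4&16&80&$9/10$\\
\hline
\end{tabular}
\caption{Least row weight of a regular CSS code with given column weight
and girth.}
\label{tab:cage}
\end{table}

Condition (C) also holds for many graphs other than cages. It is
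immediate for 4-connected graphs. It holds for 3-connected cubic graphs
of girth at least five, because only five edges leave a path on three
vertices, while each remaining component would need at least three.

Table~\ref{tab:comp} gives the largest possible girth for the degrees
used in recent constructions. The upper bounds follow from
$\nu(3,5)=10$, $\nu(3,6)=14$ and $\nu(3,7)=24$. For $L=18$, we take
$\Gamma$ to be the Pappus graph, which is 3-connected and has girth 6.
For $L=12$, take two disjoint edges of the Petersen graph that are not
joined by an edge, subdivide them, and join the two new vertices. The
result is a 3-connected cubic graph of girth 5. So, in both cases, the
largest girth is attained with polynomial distance.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
$(J,L)$&\textbf{Earlier girth}&\textbf{Largest possible girth}\\
\hline
$(3,6)$&8 \cite{OK36}&8\\
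$(3,8)$&8 \cite{OK38}&8\\
$(3,12)$&8 \cite{Kasai}&10\\
$(3,18)$&8 \cite{OK318}&12\\
\hline
\end{tabular}
\caption{Comparison with earlier regular CSS codes.}
\label{tab:comp}
\end{table}

At design rate $1/2$, we have $L=4J$, and girth 10 requires
$4J\ge J^2+1$. Hence, among regular CSS codes with $J\ge3$ and design
rate $1/2$, the largest girth is exactly 10, and it occurs only for
$(J,L)=(3,12)$.

\section{Conclusion}
\label{sec:concl}
For girth ten and above, we showed that orthogonality restricts a regular
CSS code only through the graph formed inside a single check. This
identifies the least row weight with the order of a cage, and this weight
is attained by code sequences with constant rate and polynomial distance.

Our proof gives no numerical value for the exponent $\alpha$ or for the
shortest blocklength, because both depend on the representation supplied
by Agol's theorem. Finding short codes with the parameters of
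Table~\ref{tab:cage} is a natural next problem. It also remains open
whether these parameters are compatible with linear distance.

\end{document}
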